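\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Hilb}[2]{#1\text{-Hilb}(#2)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\title[Flops and mutations as moves on a Dynkin diagram]
{Flops and mutations for polyhedral singularities as moves on a Dynkin diagram}
\author{Claude}
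\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset SO(3)$ be cyclic, dihedral or tetrahedral. Nolla de Celis and Sekiya matched the flops of $\Hilb{G}{\C^3}$ with the mutations of the McKay quiver with potential by computing all of them. We give a short proof of their theorem. Both operations are shown to be the same move, which exchanges two adjacent pieces on the affine Dynkin diagram of the binary group. One formula gives every potential, one calculation gives every mutation, and one intersection number gives every flop.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper compares two ways of producing crepant resolutions of $\C^3/G$ for a finite subgroup $G\subset SO(3)$. The geometric way starts from $\Hilb{G}{\C^3}$, which is a crepant resolution by \cite{BKR}, and flops one curve at a time. The algebraic way starts from the McKay {\em quiver with potential} (QP) of \cite{BSW} and mutates one vertex at a time.

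For $G$ of type $\Z/n\Z$, $D_{2n}$ or $\T$, Nolla de Celis and Sekiya \cite{NS} showed that the two procedures agree. They list the mutated potentials family by family. They cover every resolution by charts of quiver representations and compute the gluings. They then rule out further flops by means of Reid's width and $S$-equivalence. Wemyss \cite{Wem} proved a much more general correspondence, between flops of minimal models of a compound Du Val singularity and mutations of modules, using tilting bundles and derived categories. To return from it to the statement of \cite{NS} one still has to compare mutation of modules with mutation of QPs, to show that vertices with loops give no flops, and to tell the QPs apart. Bellamy, Craw and Schedler \cite{BCS} gave a direct proof that all the resolutions are moduli spaces, but mutations play no part in it.

Our proof needs no charts, stability conditions or derived categories. We put black and white pieces on the affine Dynkin diagram of the binary group $\tG$, and let a white piece with exactly one black neighbour change places with it. Each position of this game defines a QP by the formula \eqref{eq:W}, and a move is a mutation. Each position also records which curves of the minimal resolution of $\C^2/\tG$ are contracted in a crepant resolution of $\C^3/G$, and a move is a flop. The groups are treated separately only in listing the positions.

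Several ingredients come from earlier work. The initial colouring and its meaning for $\Hilb{G}{\C^3}$ are due to Boissi\`ere and Sarti \cite{BS}, and Bryan and Gholampour \cite{BG} used them to study the curves on $\Hilb{G}{\C^3}$. Following a flop on a Du Val section goes back to Reid \cite{Rei} and Pinkham \cite{Pin}, and our move is the $A_2$ case of the wall crossing rule of Iyama and Wemyss \cite{IW}. The first sum in \eqref{eq:W} is the usual cubic term for an ADE quiver \cite{CKV}. Potentials for compound Du Val threefolds have been obtained in physics by removing vertices from such quivers \cite{CMV}. What seems to be new is the uniform formula \eqref{eq:W}, the invariance of its shape under mutation, and the resulting proof.

\subsection{Statement of the results}

The following is \cite[Theorem 1.1]{NS}, with the correspondence spelled out.

\begin{thm}\label{thm:main}
Let $G\subset SO(3)$ be of type $\Z/n\Z$, $D_{2n}$ or $\T$, with McKay QP $(Q,W)$. There is a bijection $X\mapsto(Q_X,W_X)$ from the iterated flops of $\Hilb{G}{\C^3}$ to the iterated mutations of $(Q,W)$ at non-trivial vertices, which takes $\Hilb{G}{\C^3}$ to $(Q,W)$. The curves of $X$ over the origin are indexed by the non-trivial vertices of $Q_X$. A curve is floppable if and only if its vertex $k$ has no loop, and its flop then corresponds to $\mu_k(Q_X,W_X)$.
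\end{thm}

The proof also recovers the numbers found in \cite{NS}, together with \cite[Corollary 1.3]{NS}.

\begin{cor}\label{cor:main}
Each side of the bijection has $1$ element for $\Z/n\Z$, $m+1$ for $D_{2n}$ with $n=2m+1$, $(m+1)^2$ for $D_{2n}$ with $n=2m$, and $5$ for $\T$. Two curves of $X$ over the origin meet if and only if their vertices are joined in $Q_X$. A curve is of type $(-1,-1)$, $(-2,0)$ or $(-3,1)$ according as its vertex has $0$, $1$ or $2$ loops.
\end{cor}

Section \ref{sect:game} introduces the game and lists its positions. Section \ref{sect:QP} attaches a QP to each position, and Section \ref{sect:mut} mutates it. Section \ref{sect:res} describes the resolutions and proves the theorem. The lemma which decides whether a curve can be flopped is proved in Section \ref{sect:floppable}.

\subsection{Conventions}

Resolutions of $Y:=\C^3/G$ are projective and are taken up to isomorphism over $Y$. An irreducible curve in a crepant resolution $X$ is {\em floppable} if it is the exceptional locus of a birational morphism from $X$ to a normal variety projective over $Y$. QPs are taken up to right-equivalence fixing the vertices and, as in \cite{NS}, are mutated only at vertices without loops. Paths are composed from left to right. We assume $G\neq1$, and $n\geq2$ for $D_{2n}$, since $D_2$ is cyclic.

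\section{Finite subgroups of $SO(3)$ and a game}\label{sect:game}

Let $U=\C^2$ and let $\tG\subset SL(U)$ be the double cover of $G$, so that $V:=\C^3$ is the representation $\mathfrak{sl}(U)$. The McKay graph $\Gamma$ of $\tG$ is an affine Dynkin diagram. Its vertices $i$ index the irreducible representations $\rho_i$ of $\tG$, and $\star$ denotes the trivial one. Writing $\sim$ for adjacency and $\delta_i:=\dim\rho_i$, we have
\begin{equation}\label{eq:McKay}
U\otimes\rho_i=\bigoplus_{j\sim i}\rho_j,\qquad 2\delta_i=\sum_{j\sim i}\delta_j.
\end{equation}

We regard the $\rho_i$ as {\em pieces} on the board $\Gamma$. A piece is {\em white} if it is a representation of $G$, and {\em black} otherwise. Every vertex holds one piece and takes its colour. Every vertex $i\neq\star$ also has a {\em value} $c_i$ in the rational representation ring $R(G)\otimes\Q$. We write $r_a$ for the number of black neighbours of a white vertex $a$.

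\begin{df}
In the {\em initial position} $P_0$ the piece $\rho_i$ stands on $i$, with $c_i=\rho_i$ if it is white and $c_i=0$ if it is black. Let $k\neq\star$ be a white vertex with $r_k=1$, and let $j$ be its black neighbour. The {\em move at $k$} exchanges the pieces on $j$ and $k$, and changes the values by
\begin{equation}\label{eq:move}
c_k'=0,\qquad c_j'=-c_k,\qquad c_a'=c_a+c_k\ \text{ for every other neighbour $a\neq\star$ of $j$ or $k$}.
\end{equation}
A {\em position} is an arrangement of pieces and values reached from $P_0$ by moves.
\end{df}

In $P_0$ adjacent vertices have opposite colours, because $-1\in\tG$ acts on $U$ by $-1$. By induction, in every position the black vertices are pairwise non-adjacent and have value $0$, and the values of the white vertices are linearly independent. Moving the same white piece again undoes a move.

Call a value {\em induced} if it is a positive multiple of $\Ind_K^G\chi$, where $K$ is the stabiliser of a non-zero vector of $V$ and $\chi$ is a non-trivial character of the cyclic group $K$.

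\begin{lem}\label{lem:game}
Let $G$ be of type $\Z/n\Z$, $D_{2n}$ or $\T$.
\begin{itemize}
\item[(i)] A position is determined by its set of black vertices.
\item[(ii)] If $a\neq\star$ is white and $r_a\neq1$, then $c_a$ is induced.
\end{itemize}
\end{lem}

We prove this by listing the positions. The induced representations are computed by Frobenius reciprocity.

\subsection{The cyclic group}
Here $\Gamma$ is a cycle and all $r_a=2$, so $P_0$ is the only position. The white values are induced from $K=G$.

\subsection{The dihedral group of order $2n$ ($n$ odd)}
For any $n$, the graph $\Gamma$ is a path $v_0,\ldots,v_{n-1}$, with $\star$ joined to $v_1$ and two further vertices $v_\pm$ joined to $v_{n-1}$. Initially $v_0$ holds the non-trivial character $V_{0'}$ of $D_{2n}/(\Z/n\Z)$. The vertices $v_2,v_4,\ldots$ hold the two-dimensional representations $V_1,V_2,\ldots$, which are induced from $\Z/n\Z$.

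Let $n=2m+1$. Both $v_\pm$ are black, so the pieces on $v_{n-1}$ and $v_\pm$ never move. We encode the values by the word $e_0\cdots e_{n-1}$ such that $v_i$ has value $e_i-e_{i+1}$, where $e_n=0$. The initial word has the form
\[
\alpha\ y_1y_1\ y_2y_2\ \cdots\ y_my_m,
\]
each doubled letter being a black vertex of the path. By \eqref{eq:move}, the moves are exactly the replacements $x\,y\,y\leftrightarrow y\,y\,x$ of a single letter next to a doubled one. Hence there are $m+1$ positions, one for each place of $\alpha$ among the doubled letters, and (i) holds. A white vertex with $r_a\neq1$ either lies between two doubled letters or is $v_{n-1}$. Its value is therefore $y_i-y_{i+1}=V_i$, or $y_m=V_m$, or $\alpha=V_{0'}+V_1+\cdots+V_m$. The last of these is induced from a stabiliser of order $2$.

\subsection{The dihedral group of order $2n$ ($n$ even)}
Let $n=2m$. Now $v_\pm$ initially hold the two remaining characters $V_\pm$ of $G$. Choose a sign $\epsilon$. We encode the values by the word $e_0\cdots e_{n+1}$ such that the differences $e_i-e_{i+1}$ are the values along the path $v_0,\ldots,v_{n-1},v_\epsilon$, and $e_n+e_{n+1}$ is the value of $v_{-\epsilon}$. Changing $\epsilon$ only changes the sign of the last letter. The initial word has the form
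\[
\alpha\ y_1y_1\ \cdots\ y_my_m\ (\epsilon\beta).
\]
Moves along the path are again the replacements $x\,y\,y\leftrightarrow y\,y\,x$. The white vertex $v_{-\epsilon}$ can move only when $v_{n-1}$ is black. Then $\epsilon\beta$ is the last letter, and after changing $\epsilon$ this too is a move along the path.

So the positions are the shuffles of $(\alpha,\epsilon\beta)$ with $(y_1y_1,\ldots,y_my_m)$, for $\epsilon=\pm$, and the pieces of each colour keep their order along the path. The two signs give the same position when $\epsilon\beta$ is last; otherwise $v_\epsilon$ is black and $v_{-\epsilon}$ is white. This gives (i), and there are $2\binom{m+2}{2}-(m+1)=(m+1)^2$ positions.

A white vertex with $r_a\neq1$ lies between two doubled letters, or between the two single ones, or is $v_{-\epsilon}$ in a word ending with $y_my_m$ or $\alpha\,(\epsilon\beta)$. Its value is therefore one of
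\[
y_i-y_{i+1}=V_i,\qquad 2y_m=V_++V_-,\qquad \alpha\mp\beta=V_{0'}+V_1+\cdots+V_{m-1}+V_\pm.
\]
The first two are induced from $\Z/n\Z$, and $\alpha\mp\beta$ from the two other classes of stabilisers, of order $2$.

\subsection{The tetrahedral group}
Here $\Gamma$ is a path $v_1,\ldots,v_5$ with a branch $v_3\sim v_6\sim\star$. Let $V_1,V_2$ be the non-trivial characters, let $V_3=V$, and put $\Sigma=V_1+V_2+V_3$. There are five positions. In the table a bullet is a black vertex, and the values with $r_a\neq1$ are underlined.
\[
\begin{array}{l|cccccc}
 & v_1&v_2&v_3&v_4&v_5&v_6\\ \hline
P_0 & V_1&\bullet&\underline{V_3}&\bullet&V_2&\bullet\\
P_1 & \bullet&-V_1&\underline{V_1+V_3}&\bullet&V_2&\bullet\\
P_2 & V_1&\bullet&\underline{V_2+V_3}&-V_2&\bullet&\bullet\\
P_{12} & \bullet&-V_1&\Sigma&-V_2&\bullet&\bullet\\
P_{123} & \bullet&\underline{V_2+V_3}&\bullet&\underline{V_1+V_3}&\bullet&-\Sigma
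\end{array}
\]
The moves of the pieces $V_1$ and $V_2$ commute and connect the first four positions, and the move of $V_3$ joins $P_{12}$ to $P_{123}$. The representation $2V_3$ is induced from a stabiliser of order $2$, and $V_1+V_3$ and $V_2+V_3$ from one of order $3$. This completes the proof of Lemma \ref{lem:game}. \qed

\section{The quiver with potential of a position}\label{sect:QP}

A {\em potential} is a combination of cycles of length at least $2$ in the completed path algebra of a quiver, taken up to rotation of cycles. It is {\em reduced} if all its cycles have length at least $3$. Two QPs are {\em equivalent} if an isomorphism of completed path algebras, fixing the vertices, takes one potential to the other \cite{DWZ}. Adding a {\em trivial summand} means adding pairs of new opposite arrows $y_i,z_i$ together with the terms $\sum y_iz_i$. We write $W\approx W'$ if two QPs become equivalent after adding trivial summands. If moreover $W'$ is reduced, it is the {\em reduced part} of $W$; it is unique up to equivalence by Lemma \ref{lem:DWZ} below.

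We remove $2$-cycles by the usual rule. Let $y\neq z$ be arrows such that $y$ occurs in neither $W_1$ nor $g$, and $z$ does not occur in $g$. Then
\begin{equation}\label{eq:elim}
W_1+y(z-g)\ \approx\ W_1|_{z=g},
\end{equation}
where $y$ and $z$ are deleted on the right. Indeed, $z\mapsto z+g$ turns the left side into $W_1|_{z=g}+(y+h)z$ with $h$ free of $y$, and $y\mapsto y-h$ removes $h$. These substitutions are polynomial, so they also make sense in the uncompleted path algebras used in \cite{NS}.

\begin{df}
Let $P$ be a position. Form a quiver whose vertices are the white pieces, each named after the vertex it occupies, with the following arrows:
\begin{itemize}
\item a loop $u_a$ at each white vertex $a$;
\item arrows $x_{ab}:a\to b$ and $x_{ba}:b\to a$ for each edge $ab$ with two white ends;
\item for each black vertex $j$, arrows $(N_j)_{ab}:a\to b$ for all $a,b$ in the set $\Gamma(j)$ of neighbours of $j$, including $a=b$. They form a square matrix $N_j$.
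\end{itemize}
For a set $A$ of white vertices let $u_A$ be the diagonal matrix with entries $u_a$, $a\in A$. Put $\kappa_j=d^{-2}$, where $d$ is the dimension of the piece on $j$, and
\begin{equation}\label{eq:W}
\widehat W_P=\sum_{\text{white edges }ab}(u_ax_{ab}x_{ba}-u_bx_{ba}x_{ab})+\sum_{j\text{ black}}\tr\Big(u_{\Gamma(j)}N_j+\frac{\kappa_j}{3}N_j^3\Big).
\end{equation}
We define $(Q_P,W_P)$ to be the reduced part of this QP.
\end{df}

The orientation chosen for a white edge does not matter, since $x_{ab}\mapsto-x_{ab}$ reverses it. The quadratic part of $\widehat W_P$ is $\sum_au_a\sum_{j\sim a}(N_j)_{aa}$, with $j$ black. So $W_P$ is obtained by applying \eqref{eq:elim} to $u_a$ and one loop $(N_j)_{aa}$ at each vertex with $r_a\geq1$. Consequently:
\begin{equation}\label{eq:quiver}
\parbox{0.85\textwidth}{$Q_P$ has $|r_a-1|$ loops at $a$. For $a\neq b$ it has one arrow $a\to b$ if $a\sim b$, one for each common black neighbour of $a$ and $b$, and no others.}
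\end{equation}

We recall the McKay QP $(Q,W)$ from \cite[Theorem 3.2]{BSW} and \cite[\S3]{NS}. The arrows $s:a\to b$ index a basis $\varphi_s$ of $\Hom_G(\rho_a,V\otimes\rho_b)$. The potential is cubic. The coefficient of a $3$-cycle at $a$ is the trace of the composite $\rho_a\to V^{\otimes3}\otimes\rho_a\to\rho_a$ of its three maps with $\det:V^{\otimes3}\to\C$. Changing the bases, or rescaling $W$, gives an equivalent QP.

\begin{prop}\label{prop:McKay}
$(Q_{P_0},W_{P_0})$ is the McKay QP.
\end{prop}

\begin{proof}
Since $V=\mathfrak{sl}(U)$, we can view $\varphi_s$ as a $\tG$-map $U\otimes\rho_a\to U\otimes\rho_b$ whose partial trace over $U$ vanishes. By Schur's lemma this condition is empty for $a\neq b$, and says that $\tr\varphi_s=0$ for $a=b$. The form $\tr(\xi_1\xi_2\xi_3)$ on $\mathfrak{sl}(U)$ is a non-zero multiple of $\det$. Hence, up to a scalar, $W=\tr\Phi^3$ for the generic map $\Phi=\sum_s s\,\varphi_s$.

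By \eqref{eq:McKay}, a $\tG$-map $U\otimes\rho_a\to U\otimes\rho_b$ consists of one scalar for each common neighbour $j$ of $a$ and $b$. Call this scalar $(N_j)_{ab}/\delta_j$. In these coordinates the trace conditions and the potential are
\[
\sum_{j\sim a}(N_j)_{aa}=0,\qquad \tr\Phi^3=\sum_j\delta_j\tr\big((N_j/\delta_j)^3\big)=\sum_j\kappa_j\tr N_j^3.
\]
There are no white edges in $P_0$. So eliminating the $u_a$ from \eqref{eq:W} imposes the same conditions and leaves $\frac13\tr\Phi^3$.
\end{proof}

\section{Mutations}\label{sect:mut}

Let $k$ be a vertex without loops of a QP. Let $s$ be the column of arrows into $k$, and $t$ the row of arrows out of $k$. Replace them by a row $s^*$ and a column $t^*$ of reversed arrows, and add a matrix $[st]$ of arrows standing for the paths of length $2$ through $k$. If $[W]$ denotes $W$ rewritten in the new arrows, put
\[
\widetilde\mu_kW=[W]+\tr([st]\,t^*s^*).
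\]
The {\em mutation} $\mu_k(Q,W)$ is the reduced part of this QP \cite[\S4]{NS}.

The next lemma says that mutation is well defined. It is proved in \cite[4.9, 4.10 and 5.2]{DWZ} for quivers with no loops and no $2$-cycles through $k$. We repeat the arguments to show that these restrictions are not needed.

\begin{lem}\label{lem:DWZ}
(i) If $W\approx W'$ and both are reduced, then they are equivalent.

(ii) If $W$ and $W'$ are equivalent and $k$ has no loop, then $\widetilde\mu_kW$ and $\widetilde\mu_kW'$ are equivalent.
\end{lem}

\begin{proof}
(i) Let $\phi$ take $W+\sum y_iz_i$ to $W'+\sum y_i'z_i'$, and let $\psi$ be $\phi$ followed by setting $y_i'=z_i'=0$. Comparing quadratic terms, the linear part of $\phi$ maps the span of the $y_i,z_i$ onto that of the $y_i',z_i'$. So $\psi$ restricts to an isomorphism between the algebras of $W$ and $W'$. Let $\m$ be the arrow ideal of the latter, and let $I\subset\m^2$ be the closed ideal generated by the cyclic derivatives $\partial_aW'$. By the chain rule $\psi(y_i),\psi(z_i)\in I$, so $\psi(W)-W'\in I^2$.

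It remains to find a substitution $a\mapsto a+h_a$, with $h_a\in I$, taking $W'$ to $\psi(W)$. Let $I_l$ be the closure of $\sum_{i+j=l}\m^iI\m^j$. Suppose that $\psi(W)-W'(a+h)=\sum g_a\partial_aW'$ with $g_a\in I_l$; this holds for $h=0$ and $l=0$. After replacing $h$ by $h+g$, each term of the difference has a factor in $I_l$, a factor in $I$ and, as $W'$ is reduced, a third factor in $\m$. So it has the same form with $l+1$ in place of $l$, and the process converges.

(ii) Let $\phi$ be the equivalence. Since $k$ has no loop, the paths with neither end at $k$ span the completed path algebra on the arrows $[st]$ and the arrows away from $k$. The map $\phi$ restricts to this algebra and takes $[W]$ to $[W']$. Moreover $\phi(s)=M_1s$ and $\phi(t)=tM_2$ for invertible matrices $M_1,M_2$ over it. Extend the restriction by $s^*\mapsto s^*M_1^{-1}$ and $t^*\mapsto M_2^{-1}t^*$. This fixes $\tr([st]\,t^*s^*)$.
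\end{proof}

By \eqref{eq:quiver}, the non-trivial vertices of $Q_P$ without loops are exactly those at which a move is allowed. The following is the only mutation that we have to compute.

\begin{prop}\label{prop:mut}
If the move at $k$ takes $P$ to $P'$, then $\mu_k(Q_P,W_P)=(Q_{P'},W_{P'})$.
\end{prop}

\begin{proof}
Let $j$ be the black neighbour of $k$ and put $\kappa=\kappa_j$. Let $A$ be the set of other neighbours of $j$, and $B$ the set of other neighbours of $k$. Both consist of white vertices, and either may be empty. Write
\[
N_j=\begin{pmatrix}M&p\\ \bar p&z\end{pmatrix}
\]
in blocks for $A\sqcup\{k\}$. Let $x$ be the column of arrows from $B$ to $k$, and $\bar x$ the row of opposite arrows. With a suitable orientation, $u_k$ occurs in $\widehat W_P$ in the term $u_k(z-\bar xx)$. Eliminating $u_k$ and $z$ leaves $F+W_1$, where
\begin{equation}\label{eq:F}
F=\tr\Big(u_AM+\frac\kappa3M^3+\kappa Mp\bar p+\kappa\,p\bar x\,x\bar p+u_Bx\bar x+\frac\kappa3(x\bar x)^3\Big)
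\end{equation}
and $W_1$ involves neither $M$ nor the arrows at $k$. This QP is equivalent to $W_P$ plus a trivial summand away from $k$. By Lemma \ref{lem:DWZ} we may use it to compute the mutation.

Writing $M'=[x\bar x]$, we find
\begin{align*}
\widetilde\mu_kF=\tr\Big(&u_AM+\frac\kappa3M^3+u_BM'+\frac\kappa3M'^3+M'\bar x^*x^*+[x\bar p]\,\bar p^*x^*\\
&+[p\bar p]\,(\kappa M+\bar p^*p^*)+[p\bar x]\,(\kappa[x\bar p]+\bar x^*p^*)\Big).
\end{align*}
Rename the reversed arrows as
\[
x'=\bar p^*,\qquad \bar x'=-\kappa^{-1}p^*,\qquad p'=\bar x^*,\qquad \bar p'=\kappa^{-1}x^*.
\]
Applied entry by entry, \eqref{eq:elim} removes the second line and sets $M=x'\bar x'$ and $[x\bar p]=p'\bar x'$. What remains is $F'+W_1$, where
\[
F'=\tr\Big(u_BM'+\frac\kappa3M'^3+\kappa M'p'\bar p'+\kappa\,p'\bar x'\,x'\bar p'+u_Ax'\bar x'+\frac\kappa3(x'\bar x')^3\Big).
\]
This is \eqref{eq:F} with $A$ and $B$ exchanged. Exchanging the two pieces has just this effect, so $F'+W_1\approx\widehat W_{P'}$.
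\end{proof}

\begin{prop}\label{prop:inj}
Different positions have inequivalent QPs.
\end{prop}

\begin{proof}
We first show that $Q_P=Q$ forces $P=P_0$. Let $\nu_{ab}$ be the number of arrows $a\to b$ in $Q_P$, and let $w_a$ be the sum of the $\delta_b$ over the white neighbours $b$ of $a$. By \eqref{eq:McKay} and \eqref{eq:quiver},
\[
\sum_b\nu_{ab}\delta_b=\begin{cases}3\delta_a-w_a&\text{if }r_a\geq1,\\ 3\delta_a&\text{if }r_a=0.\end{cases}
\]
If $Q_P=Q$, the dimensions $d_a$ of the white pieces satisfy $\sum_ad_a\nu_{ab}=3d_b$. Multiplying the display by $d_a$ and summing, we get $w_a=0$ whenever $r_a\geq1$. So the ends of a white edge have only white neighbours. Since $\Gamma$ is connected and not all white, there is no white edge. The colours therefore alternate, with $\star$ white, and $P=P_0$ by Lemma \ref{lem:game}(i).

Now let $P$ and $P'$ have equivalent QPs, and choose moves leading from $P$ to $P_0$. By Proposition \ref{prop:mut} the same white pieces can be moved in the same order starting from $P'$, and the final position has quiver $Q$. So it is $P_0$, and undoing the moves gives $P'=P$.
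\end{proof}

\section{Description of the crepant resolutions}\label{sect:res}

\subsection{The Du Val section}\label{sect:setup}

Let $q$ be the invariant quadratic form on $V$. The cone $q=0$ is $U/\{\pm1\}$, so the divisor $H=\{q=0\}\subset Y$ is the Du Val singularity $U/\tG$. We use three standard facts. On a Hilbert scheme of clusters $Z$, the tautological bundle $\RR_\rho$ is the one whose fibre is the space of equivariant maps $\rho\to\OO_Z$.
\begin{itemize}
\item[(A)] For a finite $K\subset SL(2,\C)$, the minimal resolution of $\C^2/K$ is $\Hilb{K}{\C^2}$. Its exceptional curves $E_\rho$ are indexed by the non-trivial irreducible representations and meet according to the McKay graph. The bundle $\RR_\rho$ has degree $1$ on $E_\rho$ and $0$ on the other curves \cite{GV,IN}. We put $S=\Hilb{\tG}{U}$ and $E_i=E_{\rho_i}$.
\item[(B)] $X_0:=\Hilb{G}{V}$ is a crepant resolution of $Y$ \cite{BKR}. As on any Hilbert scheme of points of $V$, the line bundle with fibres $\det\OO_Z$ is ample.
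\item[(C)] For any crepant resolution $\pi:X\to Y$, the divisor $H_X=\pi^*H$ is a normal surface, obtained from $S$ by contracting some of the $E_i$ \cite[Theorem 1.14]{Rei}. We write $f_X:S\to X$ for the resulting morphism.
\end{itemize}
Fact (C) is also immediate from inversion of adjunction \cite[5.50, 5.51]{KM}. The pair $(Y,H)$ is plt, hence so is $(X,H_X)$. Thus $H_X$ is normal and has no exceptional component, and it is crepant over $H$ by adjunction.

By (C), the central fibre $\pi^{-1}(0)$ is the union of the curves $f_X(E_i)$. Let $X^\circ\subset X_0$ be the complement of the central fibre. We only need resolutions $X$ in which this complement is again $X^\circ$. On such an $X$, the bundle $\det\RR_\rho|_{X^\circ}$ extends uniquely to a line bundle $L_\rho$. We define the {\em class} of a complete $1$-cycle $C$ to be
\[
[C]=\sum_{\rho}(L_\rho\cdot C)\,\rho\ \in R(G),
\]
where $\rho$ runs over the non-trivial irreducible representations of $G$.

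\begin{df}
Such an $X$ {\em realises} the position $P$ if $f_X$ contracts $E_j$ for every black $j$, and $[f_{X*}E_a]=c_a$ for every white $a\neq\star$.
\end{df}

Suppose that $X$ realises $P$. Then $H_X$ is obtained from $S$ by contracting disjoint $(-2)$-curves to nodes. The central fibre consists of the curves $C_a=f_X(E_a)$ for white $a\neq\star$. The curve $C_a$ passes through $r_a$ nodes, and $C_a\cong\PP^1$ because $E_a$ meets each contracted curve at most once, transversally.

The scalars $\lambda\in\C^*$ act on $X^\circ$. If $\ell\subset X^\circ$ is a complete curve, the closure of $\bigcup_\lambda\{\lambda\}\times\lambda\ell$ in $\C\times X$ is proper and flat over $\C$. Hence:
\begin{equation}\label{eq:limit}
\parbox{0.85\textwidth}{The curves $\lambda\ell$ sweep out a surface. As $\lambda\to0$ they converge to an effective cycle in the central fibre, and they are all numerically equivalent to it.}
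\end{equation}
In particular $\ell$ is not floppable, and the $C_a$ generate the cone of curves of $X$. They are numerically independent because the $c_a$ are linearly independent. So the class of a curve determines it up to numerical equivalence.

\subsection{Flops}

\begin{prop}\label{prop:flop}
Every position $P$ is realised by a unique resolution $X_P$. Different positions give different resolutions, and $X_{P_0}=X_0$. The curve $C_k\subset X_P$ is floppable if and only if $r_k=1$. Its flop is then $X_{P'}$, where $P'$ is obtained by the move at $k$.
\end{prop}

\begin{proof}
{\em Step 1: $X_0$ realises $P_0$} (cf.\ \cite{BS}). If $Z\subset U$ is a $\tG$-cluster, then $\OO_Z^{\{\pm1\}}$ is a quotient of $\C[V]/(q)$ and is the regular representation of $G$. This defines a morphism $S\to X_0$ over $Y$, which agrees with $f_{X_0}$ on free orbits and hence everywhere. It pulls $\RR_\rho$ back to $\RR_\rho$ for every representation $\rho$ of $G$. By (A) we get $[f_{X_0*}E_a]=\rho_a$ for white $a$. For black $j$ the ample bundle of (B) has degree $0$ on $E_j$, so $E_j$ is contracted.

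\smallskip
{\em Step 2: the floppable curves.} Let $X$ realise $P$, and let $\mathcal N$ be the normal bundle of $C_a$. It has degree $-2$ since $K_X$ is trivial. The map $dq:\mathcal N\to\OO_{C_a}$ vanishes exactly at the $r_a$ nodes of $H_X$ on $C_a$. These zeros are simple, because the Hessian of $q$ is non-degenerate at a node. So there is an exact sequence
\begin{equation}\label{eq:normal}
0\to\OO(r_a-2)\to\mathcal N\to\OO(-r_a)\to0.
\end{equation}
If $r_a=1$, then $C_a$ is a $(-1,-1)$-curve, and it is floppable by Lemma \ref{lem:floppable}(i). If $r_a\neq1$, it is not floppable, by Lemmas \ref{lem:game}(ii) and \ref{lem:floppable}(ii).

\smallskip
{\em Step 3: a flop is a move.} Let $r_k=1$ and let $j$ be the black neighbour of $k$. Let $g:\widehat X\to X$ be the blow-up of $C=C_k$, with exceptional divisor $D\cong\PP^1\times\PP^1$. The flop $X^+$ is the crepant resolution given by the contraction $g^+:\widehat X\to X^+$ of the other ruling of $D$ \cite[\S5]{Rei}. A line of that ruling maps isomorphically to $C$ and has degree $-1$ on $D$. So a line bundle $L$ on $X$ and its transform $L^+$ on $X^+$ satisfy
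\[
g^{+*}L^+=g^*L+(L\cdot C)D.
\]

The ideal of $C$ in $H_X$ is $f_{X*}\OO_S(-E_j-E_k)$. The bundle $\OO_S(-E_j-E_k)$ has degree $1$ on $E_j$, so it is generated by its sections near $E_j$. The ideal of $C$ therefore generates this invertible ideal on $S$. Hence $f_X$ lifts to $\hat f:S\to\widehat X$ with $\hat f^*D=E_j+E_k$, and $f_{X^+}=g^+\circ\hat f$. Pulling back the last display by $\hat f$, we obtain
\[
L^+\cdot f_{X^+*}E_i=L\cdot f_{X*}E_i+\big((E_j+E_k)\cdot E_i\big)(L\cdot C)
\]
for every $L$ and every $i$. The number $(E_j+E_k)\cdot E_i$ is $-1$ for $i=j,k$, is $1$ for the other neighbours of $j$ or $k$, and is $0$ otherwise. Taking $L=L_\rho$, we recover the rule \eqref{eq:move}. Taking $L^+$ ample, we see that $E_i$ is contracted whenever $i$ is black in $P'$. So $X^+$ realises $P'$. By induction every position is realised.

\smallskip
{\em Step 4: uniqueness.} Given $P$, choose a tensor product $L$ of integer powers of the $L_\rho$ which is positive on each of the independent classes $c_a$. By Kleiman's criterion it is ample on any $X$ realising $P$. Hence $X=\Proj\bigoplus_{d\geq0}H^0(X^\circ,L^d)$ depends only on $P$. Conversely $X$ determines the curves contracted by $f_X$, and so it determines $P$ by Lemma \ref{lem:game}(i).
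\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Propositions \ref{prop:McKay}, \ref{prop:mut} and \ref{prop:inj}, the map $P\mapsto(Q_P,W_P)$ is a bijection from positions to iterated mutations of $(Q,W)$ at non-trivial vertices. By Proposition \ref{prop:flop}, the map $P\mapsto X_P$ is a bijection from positions to iterated flops of $X_0$. The vertex $k\neq\star$ has no loop exactly when $r_k=1$, that is, exactly when $C_k$ is floppable. The mutation and the flop are then both given by the move at $k$. So $X_P\mapsto(Q_P,W_P)$ is the required bijection. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The positions were counted in Section \ref{sect:game}. The curves $C_a$ and $C_b$ meet exactly when $a$ and $b$ are adjacent or have a common black neighbour, which is the rule \eqref{eq:quiver} for arrows. For $r_a=1,2,3$ the sequence \eqref{eq:normal} splits and gives the types $(-1,-1)$, $(-2,0)$, $(-3,1)$. For $r_a=0$ it allows only $(-1,-1)$ and $(-2,0)$, and the first is excluded because $C_a$ is not floppable. In each case the number $|r_a-1|$ of loops is as stated.
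\end{proof}

\section{Floppable curves}\label{sect:floppable}

It remains to prove the lemma used in Step 2. Its proof relies only on Section \ref{sect:setup}.

\begin{lem}\label{lem:floppable}
Let $X$ realise a position, and let $a\neq\star$ be white.
\begin{itemize}
\item[(i)] If $C_a$ is a $(-1,-1)$-curve, then it is floppable.
\item[(ii)] If $c_a$ is induced, then $C_a$ is not floppable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take a line bundle of degree $0$ on $C_a$ and of positive degree on the other central curves. It is nef, $K_X$ is trivial and $\pi$ is birational. By the relative base point free theorem \cite[3.24]{KM}, it defines a birational morphism over $Y$ which contracts exactly the curves with class proportional to $c_a$. Any such curve $\ell\neq C_a$ lies in $X^\circ$, and by \eqref{eq:limit} the curves $\lambda\ell$ converge to a multiple of $C_a$. This is impossible: a $(-1,-1)$-curve contracts analytically to an ordinary double point \cite[\S5]{Rei}, so it has a neighbourhood containing no other complete curve. Hence the exceptional locus is $C_a$.

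(ii) Let $c_a$ be a positive multiple of $\Ind_K^G\chi$, where $K$ is the stabiliser of $\xi\neq0$. The group $K$ acts with determinant $1$ on a plane $\Pi$ complementary to $\xi$. Let $Z$ run over the curve $E_\chi\subset\Hilb{K}{\Pi}$. Then $G\cdot(\xi+Z)$ is a $G$-cluster with coordinate ring $\Ind_K^G\OO_Z$, and these clusters form a complete curve $\ell\subset X^\circ$. By Frobenius reciprocity the fibre of $\RR_\rho$ along $\ell$ is $\Hom_K(\rho,\OO_Z)$. So by (A) the degree of $\RR_\rho$ on $\ell$ is the multiplicity of $\chi$ in $\rho|_K$. In other words $[\ell]=\Ind_K^G\chi$, and $\ell$ is numerically a multiple of $C_a$. A contraction of $C_a$ must therefore contract all the curves $\lambda\ell$, and these sweep out a surface.
\end{proof}

\end{document}
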